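\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\im}{\operatorname{Im}}

\title[Phaseless fixed angle scattering and backscattering]{Fixed Angle Scattering and Backscattering without Phase for Single Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the scattering of one photon by a cloud of two-level atoms, which is governed by the half Laplacian with a frequency-dependent potential. In every dimension $n\ge2$, we prove that a generic atomic density is determined up to translation, among all densities, by either of two formally determined sets of phaseless far-field data: the differential cross section for one incident direction, or the backscattering cross section. Any frequency band and any aperture suffice. No reference wave, reference scatterer or smallness assumption is used. The same results hold for the relativistic Schr\"odinger operator with a potential of one sign. The proofs use the logarithmic branch point of the resolvent at zero frequency, which makes the eigenfunctions of the far-field operator visible in the data.
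\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical motivation and the model}

A photon that crosses a cloud of two-level atoms can be absorbed and emitted many times before it leaves. In the model of Kraisler and Schotland~\cite{KS}, the amplitude $\psi$ of the photon and the amplitude $a$ of the atomic excitation obey
\[
 i\partial_t\psi=(-\Delta)^{1/2}\psi+g\rho a,\qquad i\partial_ta=g\psi+\Omega a .
\]
The constants $g,\Omega>0$ are the coupling strength and the transition frequency, and $\rho\ge0$ is the density of the atoms. A solution of frequency $k\ne\Omega$ satisfies
\begin{equation}\label{eq:model}
 \Bigl((-\Delta)^{1/2}-k+\frac{g^2}{k-\Omega}\,\rho\Bigr)\psi=0 .
\end{equation}
Replacing the coefficient of $\rho$ by $\pm1$ gives the relativistic Schr\"odinger equation, which we treat at the same time.

\subsection{Inverse problems and main results}

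Let $A_k(\theta,\alpha)$ be the scattering amplitude for the incident direction $\alpha$ and the outgoing direction $\theta$. A distant photon counter records only the differential cross section $|A_k(\theta,\alpha)|^2$. This quantity does not change when $\rho$ is translated, so the best possible result is uniqueness up to translation. In the Born approximation even this fails. The data then reduce to $|\hat\rho|$, which cannot distinguish $\rho(x)$ from $\rho(-x)$, or $\rho'*\rho''$ from $\rho'*\rho''(-\,\cdot)$. A uniqueness theorem must therefore use multiple scattering.

We study two experiments. In the first, the beam has one fixed direction, and photons are counted in an open set of outgoing directions. In the second, only the photons that return towards the source are counted, for an open set of beam directions. In both, the frequency ranges over an arbitrary interval. The data thus depend on $n$ variables, as does $\rho$.

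Theorems~\ref{thm:fixed} and~\ref{thm:back} state that each experiment determines $\rho$ up to translation if the far-field operator of $\rho$ has simple eigenvalues along a sequence of frequencies tending to zero. The first experiment also requires $\alpha$ to avoid a set of measure zero. The results are global: nothing is assumed about the competing density. Theorem~\ref{thm:generic} shows that the simplicity condition is generic.

The condition excludes some symmetric densities, radial ones for example, and we do not know whether it can be removed. The proofs use analytic continuation, and we make no claim about stability.

\subsection{Far-field intensities and the branch point}

The resolvent of $(-\Delta)^{1/2}$ has a logarithmic branch point at $k=0$ in every dimension. As a result, the amplitude is the restriction of a meromorphic function $t(k,w;\theta,\alpha)$ of two complex variables to a curve on which $w$ is essentially $k^{n-1}\log k$. Since the logarithm is transcendental, an identity on this curve holds for all $(k,w)$. The data thereby acquire an additional variable.

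This variable is a spectral parameter. For fixed real $k$, the function $t$ is the kernel of $K(1+wK)^{-1}$, where $K$ is a self-adjoint operator with the same eigenfunctions as the far-field operator. The cross section gives $|t|$ on one horizontal line in the $w$-plane. We show that in both experiments this determines $t$ up to a factor independent of $w$. Taking residues in $w$, we obtain the eigenfunctions of $K$ up to one common unimodular function of the direction. That function cancels from the products
\[
 t(\theta_1,\theta_2)\,t(\theta_2,\theta_3)\,t(\theta_3,\theta_1),
\]
whose limits as $k\to-\infty$ determine $\rho$ up to translation.

\subsection{Related work}

Our starting point is the paper of Covi, Lassas, Nursultanov, Oksanen, Salo and Schotland~\cite{CLNOSS}, which introduced inverse problems for~\eqref{eq:model}. Its three uniqueness theorems use all large frequencies, and its far-field theorems use all pairs of directions. In each of them the phase is recovered by interference, either with the incident wave or between two illuminations. The cross section alone is not treated there.

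For fractional Schr\"odinger and Helmholtz operators with phased far-field data, Das, Ghosh and Ma~\cite{DGM} prove uniqueness from all directions at high frequencies. Uhlmann and Wang~\cite{UW} recover the asymptotics of a potential at one energy, and Zilberberg~\cite{Zi} studies the reconstruction of the support. The fixed angle and backscattering problems are listed as open for fractional exponents in~\cite{DGM}. Our theorems settle both for $(-\Delta)^{1/2}+V$ with a generic $V$ of one sign, and do so without the phase. We know of no earlier uniqueness theorem for either data set for the operators considered here.

For $-\Delta+V$ with phased data, Rakesh and Salo~\cite{RS} prove uniqueness from two opposite incident directions, and Rakesh and Uhlmann~\cite{RU} treat backscattering under an angular control hypothesis. The generic results of Eskin and Ralston~\cite{ER} and Stefanov~\cite{St} are local, or require the pair of potentials to be generic. The phaseless problem is discussed in~\cite[Chapter~X]{CS}. Newton~\cite{Ne} and Martin~\cite{Ma} used unitarity to recover the phase for central scattering. Other uniqueness theorems use near-field intensities~\cite{Kl}, known background scatterers~\cite{No}, or superposed waves~\cite{XZZ}.

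Several of our tools have known sources. The logarithmic continuation of the resolvent is familiar for the Laplacian in even dimensions; see~\cite{CH}. Recovering an analytic function from its modulus on two lines is a known technique in phase retrieval; see~\cite{Ja}. Recovering a function from the triple products of its Fourier transform is the bispectrum method~\cite{YI}. Our genericity argument follows Albert~\cite{Al}, and the appendix uses a Grushin problem as in~\cite{SZ}.

\subsection{Organization of the paper}

Section~\ref{sec:form} defines the data and states the theorems. Section~\ref{sec:direct} constructs the function $t$. Section~\ref{sec:reduction} contains the steps common to the two inverse problems, which are then solved in Section~\ref{sec:inverse}. Genericity is proved in Section~\ref{sec:generic}. The appendix proves an eigenvalue count at low frequency.

\section{Formulation of the inverse problems and main results}\label{sec:form}

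Let $n\ge2$, and give $\Sp=\Sp^{n-1}$ its rotation-invariant probability measure. A \emph{density} is a non-zero, non-negative, compactly supported function $\rho\in L^\infty(\R^n)$. We fix one of the functions
\[
 \mu(k)=\frac{k-\Omega}{g^2},\qquad \mu(k)=1,\qquad \mu(k)=-1,
\]
and set $\cU=\{k\in\C:\mu(k)\neq0\}$ and $V_k=\rho/\mu(k)$. The first choice gives~\eqref{eq:model}. We write $R(k)=((-\Delta)^{1/2}-k)^{-1}$ and $\hat\rho(\xi)=\int e^{-i\xi\cdot x}\rho(x)\,dx$.

For positive $k\in\cU$, the total field is defined by
\begin{equation}\label{eq:LS}
 \psi=e^{ik\alpha\cdot x}-R(k+i0)V_k\psi .
\end{equation}
We call $k$ \emph{admissible} if $1+R(k+i0)V_k$ is invertible on $L^2$ of a ball containing the support of $\rho$. We shall see that the other frequencies have no accumulation point in $\cU$. For admissible $k$, the coefficient of $|x|^{-(n-1)/2}e^{ik|x|}$ in the expansion of $\psi$ at infinity in the direction $\theta$ is
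\begin{equation}\label{eq:A}
 A_k(\theta,\alpha)=-2d_nk^{(n-1)/2}\int e^{-ik\theta\cdot y}\,V_k(y)\psi(y)\,dy ,
\end{equation}
where $d_n\ne0$ depends only on $n$; see~\cite[Section~3.3]{CLNOSS}. We take~\eqref{eq:A} as the definition of $A_k$. It is real analytic in $(\theta,\alpha)$. The \emph{far-field operator} $F_k$ is the operator on $L^2(\Sp)$ with kernel $A_k$, and the \emph{cross section} is
\[
 \sigma_\rho(k,\theta,\alpha)=|A_k(\theta,\alpha)|^2 .
\]
Replacing $\rho$ by $\rho(\cdot-y)$ multiplies $A_k$ by $e^{ik(\alpha-\theta)\cdot y}$ and leaves $\sigma_\rho$ unchanged.

Fix a non-empty open interval $I\subset(0,\infty)$ and a non-empty open set $\Gamma\subset\Sp$. When two densities are compared, only frequencies admissible for both are used.

\subsection{Inverse Problem I: One incident direction}

Fix $\alpha\in\Sp$. The problem is to determine $\rho$, up to translation, from
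\begin{equation}\label{eq:data1}
 \sigma_\rho(k,\theta,\alpha),\qquad k\in I,\quad\theta\in\Gamma .
\end{equation}

\subsection{Inverse Problem II: Backscattering}

The problem is to determine $\rho$, up to translation, from
\begin{equation}\label{eq:data2}
 \sigma_\rho(k,-\alpha,\alpha),\qquad k\in I,\quad\alpha\in\Gamma .
\end{equation}

\subsection{Main results}

Both uniqueness theorems use the following spectral condition.

\begin{condition}\label{cond}
There is a sequence of admissible frequencies $k_m\to0$ such that every non-zero eigenvalue of every $F_{k_m}$ is simple.
\end{condition}

A density satisfying Condition~\ref{cond} is called \emph{simple}. A direction $\alpha$ is \emph{non-nodal} for such a density if the sequence can be chosen so that none of the corresponding eigenfunctions vanishes at $\alpha$. There are countably many of these eigenfunctions, up to scalars, and each is real analytic. Hence almost every direction is non-nodal.

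\begin{theorem}[Determination from one incident direction]\label{thm:fixed}
Let $\rho_1$ be a simple density and let $\alpha$ be non-nodal for $\rho_1$. If a density $\rho_2$ has the same data~\eqref{eq:data1} as $\rho_1$, then $\rho_2$ is a translate of $\rho_1$.
\end{theorem}

\begin{theorem}[Determination from backscattering]\label{thm:back}
Let $\rho_1$ be a simple density. If a density $\rho_2$ has the same data~\eqref{eq:data2} as $\rho_1$, then $\rho_2$ is a translate of $\rho_1$.
\end{theorem}

If the amplitudes agree, and not only their moduli, then $\rho_1=\rho_2$; see Remark~\ref{rem:phase}. The last theorem shows that simplicity is typical.

\begin{theorem}[Genericity]\label{thm:generic}
\leavevmode
\begin{enumerate}
\item[(i)] Among the smooth densities supported in a fixed closed ball, the simple ones contain a dense $G_\delta$ set for the $C^\infty$ topology.
\item[(ii)] For every density $\rho$ there is a smooth real function $\chi$ such that $e^{s\chi}\rho$ is simple for all but countably many $s\in\R$.
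\end{enumerate}
\end{theorem}

\section{Direct problem}\label{sec:direct}

Let $B$ be a ball containing the supports of the densities under consideration. We regard $R(k)$ as an operator on $L^2(B)$, by extension by zero and restriction.

\subsection{The free resolvent}

For $k\in\C$ define $\cE_k:L^2(\Sp)\to L^2(B)$ by
\[
 \cE_kf(x)=\int_\Sp e^{ik\omega\cdot x}f(\omega)\,d\omega,
\]
and put $\cE_k'=(\cE_{\bar k})^*$. These are entire families of Hilbert--Schmidt operators. Let $c_n$ be $(2\pi)^{-n}$ times the area of the unit sphere, and let $L>0$.

\begin{lemma}\label{lem:split}
There is an entire family $Q(k)$ of compact operators on $L^2(B)$ such that
\[
 R(k)=Q(k)-c_nk^{n-1}\log(-k/L)\,\cE_k\cE_k',\qquad k\in\C\setminus[0,\infty).
\]
For real $k$, the operator $Q(k)$ is self-adjoint and commutes with complex conjugation.
\end{lemma}

\begin{proof}
The spectral density of $|D|=(-\Delta)^{1/2}$, compressed to $B$, is the entire function $\delta_\lambda=c_n\lambda^{n-1}\cE_\lambda\cE_\lambda'$. For $|k|<\Lambda$ and $k\notin[0,\infty)$,
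\[
 R(k)=\frac{\mathbf 1_{|D|>\Lambda}}{|D|-k}
 +\int_0^\Lambda\frac{\delta_\lambda-\delta_k}{\lambda-k}\,d\lambda
 +\delta_k\log\frac{\Lambda-k}{L}-\delta_k\log\frac{-k}{L}.
\]
The first three terms are compact on $L^2(B)$ and holomorphic in $|k|<\Lambda$, and $\Lambda$ is arbitrary. The last assertion is clear for $k<0$ and extends to all real $k$ by analyticity.
\end{proof}

Set
\[
 w_0(k)=-c_nk^{n-1}\log(|k|/L)\quad(k\in\R\setminus\{0\}),\qquad h(k)=i\pi c_nk^{n-1}\quad(k\in\C).
\]
The lemma gives
\begin{equation}\label{eq:branches}
\begin{aligned}
 R(k)&=Q(k)+w_0(k)\,\cE_k\cE_k', && k<0,\\
 R(k\pm i0)&=Q(k)+\bigl(w_0(k)\pm h(k)\bigr)\cE_k\cE_k', && k>0 .
\end{aligned}
\end{equation}

\subsection{The amplitude as a function of two variables}

For a density $\rho$, put
\[
 r=\rho^{1/2},\qquad E_k=r\cE_k,\qquad E_k'=\cE_k'r,\qquad M(k)=\mu(k)+rQ(k)r .
\]
We have $Q(-L)=R(-L)$ and $\|R(-L)\|\le1/L$. We may therefore fix $L$ so large that $M(-L)$ is invertible for both densities being compared. By the analytic Fredholm theorem, $M(k)^{-1}$ is then meromorphic on $\cU$. In particular, it exists for all small $k\ne0$.

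The family $M(k)+wE_kE_k'$ is holomorphic and Fredholm on the connected set $\cU\times\C$, and it is invertible at $(-L,0)$. A local Schur complement reduction to a finite matrix shows that its inverse is locally a holomorphic family divided by a non-zero scalar holomorphic function. The family is invertible on a connected dense open set. We define the meromorphic function
\[
 t(k,w;\theta,\alpha)=\int_B re^{-ik\theta\cdot x}\,
 \bigl(M(k)+wE_kE_k'\bigr)^{-1}\bigl(re^{ik\alpha\cdot x}\bigr)\,dx .
\]
It is the kernel of the operator $t(k,w)=E_k'(M(k)+wE_kE_k')^{-1}E_k$ on $L^2(\Sp)$. We write
\[
 K(k)=t(k,0)=E_k'M(k)^{-1}E_k,\qquad Jf(\theta)=\overline{f(-\theta)} .
\]
For real $k$ we have $E_k'=E_k^*$, and hence
\begin{equation}\label{eq:conj}
 \overline{t(k,w;\theta,\alpha)}=t(k,\bar w;\alpha,\theta).
\end{equation}

\begin{lemma}\label{lem:t}
Let $k\in\cU$ be positive, and suppose that $M(k)$ is invertible.
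\begin{enumerate}
\item[(i)] The operator $K=K(k)$ is trace class, self-adjoint and commutes with $J$. For non-real $w$, the operator $M(k)+wE_kE_k^*$ is invertible and
\[
 t(k,w)=K(1+wK)^{-1}.
\]
\item[(ii)] For real $\kappa\ne0$, the residue of $t(k,\cdot\,;\theta,\alpha)$ at $w=-1/\kappa$ is $\Pi_\kappa(\theta,\alpha)$. Here $\Pi_\kappa$ is the orthogonal projection onto $\ker(K-\kappa)$.
\item[(iii)] The frequency $k$ is admissible, and
\[
 A_k(\theta,\alpha)=-2d_nk^{(n-1)/2}\,t\bigl(k,w_0(k)+h(k);\theta,\alpha\bigr).
\]
The operators $F_k$ and $K$ have the same eigenspaces with non-zero eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $M=M(k)$ is self-adjoint and commutes with complex conjugation, and $\overline{E_kf}=E_kJf$. This gives the stated properties of $K$. The operators $1+wM^{-1}E_kE_k^*$ and $1+wK$ are invertible simultaneously, and
\[
 (M+wE_kE_k^*)M^{-1}E_k=E_k(1+wK).
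\]
This proves (i). Since $t(k,w)=K-wK(1+wK)^{-1}K$, the kernel of $t(k,w)$ is meromorphic in $w$ in the uniform norm. Now (ii) follows from the spectral theorem.

For (iii), put $v=r\psi/\mu(k)$. Equation~\eqref{eq:LS} is equivalent to
\[
 \bigl(\mu(k)+rR(k+i0)r\bigr)v=re^{ik\alpha\cdot x},\qquad V_k\psi=rv .
\]
By~\eqref{eq:branches} and (i), the operator on the left is invertible, and~\eqref{eq:A} gives the formula for $A_k$. Finally, $\kappa\mapsto\kappa/(1+w\kappa)$ is injective on $\R$ for non-real $w$, and it vanishes only at $0$.
\end{proof}

\subsection{Large negative and small positive frequencies}

As $k\to-\infty$, we have $\|R(k)\|\le|k|^{-1}$, while $|\mu(k)|$ stays bounded below. By~\eqref{eq:branches} and a Neumann series,
\begin{equation}\label{eq:Born}
 \mu(k)\,t(k,w_0(k);\theta,\alpha)=\hat\rho(k(\theta-\alpha))+O(|k|^{-1}),
\end{equation}
uniformly in $\theta$ and $\alpha$.

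Let $\mathcal P_\ell\subset L^2(\Sp)$ be the span of the spherical harmonics of degree at most $\ell$, and let $N_\ell=\dim\mathcal P_\ell$. The following result holds for every density. It will prevent a competing density from having eigenvalues that the data do not see. The proof is in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:count}
For every density there is $\ell_0$ with the following property. If $\ell>\ell_0$ and $k>0$ is sufficiently small, depending on $\ell$, then $K(k)$ has exactly $N_\ell$ eigenvalues $\kappa$ with $|\kappa|>k^{2\ell+1}$, counted with multiplicity.
\end{proposition}

\section{Reduction of the inverse problems}\label{sec:reduction}

From now on, an index $j=1,2$ marks the objects associated with $\rho_j$. We write $\Pi_{j,\kappa}$ for the projections of Lemma~\ref{lem:t}, and abbreviate $h(k)$ to $h$.

\subsection{Continuation of the cross section}

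\begin{proposition}\label{prop:cont}
Fix $\theta,\alpha\in\Sp$, and suppose that $\sigma_{\rho_1}(k,\theta,\alpha)=\sigma_{\rho_2}(k,\theta,\alpha)$ for $k\in I$. Then, as meromorphic functions on $\cU\times\C$,
\begin{equation}\label{eq:product}
 t_1(k,w+h;\theta,\alpha)\,t_1(k,w-h;\alpha,\theta)
 =t_2(k,w+h;\theta,\alpha)\,t_2(k,w-h;\alpha,\theta).
\end{equation}
In particular, for real $k$ and $w$, wherever both sides are defined,
\begin{equation}\label{eq:line}
 |t_1(k,w+h;\theta,\alpha)|=|t_2(k,w+h;\theta,\alpha)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(k,w)$ be the difference of the two sides of~\eqref{eq:product}. On the connected set $\{\operatorname{Re}k>0\}\cap\cU$, consider
\[
 k\longmapsto\Phi\bigl(k,-c_nk^{n-1}\log(k/L)\bigr).
\]
This function is meromorphic, because by Lemma~\ref{lem:t} the four operators involved are invertible at every positive $k\in\cU$ where $M_1(k)$ and $M_2(k)$ are. By~\eqref{eq:conj} and Lemma~\ref{lem:t}(iii), it vanishes at all such $k\in I$. Hence it vanishes identically.

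Near $(0,0)$, write $\Phi=N/D$, where $N=\sum N_{ab}k^aw^b$ and $D\not\equiv0$ are holomorphic. For small $k>0$ we obtain
\[
 \sum_{a,b\ge0}N_{ab}\,(-c_n)^b\,k^{a+(n-1)b}\,\bigl(\log(k/L)\bigr)^b=0 .
\]
Suppose that $N\not\equiv0$. Among the non-zero coefficients, choose those with the least value of $a+(n-1)b$, and among these the one with the largest $b$. As $k\to0$, its term dominates the sum of all the others, which is impossible. Thus $\Phi\equiv0$.

For real $k$, the number $h$ is purely imaginary, so~\eqref{eq:line} follows from~\eqref{eq:conj}.
\end{proof}

In each inverse problem we shall prove, for the measured pairs $(\theta,\alpha)$, that $t_1$ and $t_2$ are proportional as functions of $w$:
\begin{equation}\label{eq:cross}
 t_1(k,w;\theta,\alpha)\,t_2(k,w';\theta,\alpha)=t_1(k,w';\theta,\alpha)\,t_2(k,w;\theta,\alpha)
 \quad\text{on }\cU\times\C^2 .
\end{equation}

\begin{lemma}\label{lem:res}
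Suppose that~\eqref{eq:line} and~\eqref{eq:cross} hold for a pair $(\theta,\alpha)$. Let $k\in\cU$ be positive, with $M_1(k)$ and $M_2(k)$ invertible. Then there is $u\in\C$ with $|u|=1$ such that
\[
 \Pi_{1,\kappa}(\theta,\alpha)=u\,\Pi_{2,\kappa}(\theta,\alpha)\qquad\text{for all real }\kappa\ne0 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:cross}, the functions $t_j(k,\cdot\,;\theta,\alpha)$ are linearly dependent. By~\eqref{eq:line}, they have equal modulus on a line. So one is a unimodular multiple of the other, and we apply Lemma~\ref{lem:t}(ii).
\end{proof}

\subsection{From the eigenfunctions to the density}

\begin{proposition}\label{prop:end}
Suppose that for every large $\ell$ there are arbitrarily small $k>0$ with the following property. There is a measurable function $u$ on $\Sp$, with $|u|=1$, such that
\begin{equation}\label{eq:gauge}
 K_1(k)\phi=\kappa\phi,\quad|\kappa|>k^{2\ell+1}
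 \qquad\Longrightarrow\qquad K_2(k)(\bar u\phi)=\kappa\,\bar u\phi .
\end{equation}
Then $\rho_2$ is a translate of $\rho_1$.
\end{proposition}

\begin{proof}
Take such $\ell$ and $k$, for which Proposition~\ref{prop:count} applies to both densities. The eigenfunctions in~\eqref{eq:gauge} span a space of dimension $N_\ell$, on which $K_1$ and $uK_2\bar u$ agree. By Proposition~\ref{prop:count}, both operators have norm at most $k^{2\ell+1}$ on its orthogonal complement. Hence
\[
 \|K_1-uK_2\bar u\|\le2k^{2\ell+1}.
\]
Fix a non-real $w$. For self-adjoint $K$ we have $\|(1+wK)^{-1}\|\le|w|/|\im w|$. The resolvent identity therefore gives
\[
 \|t_1(k,w)-u\,t_2(k,w)\bar u\|\le C_wk^{2\ell+1}.
\]
Let $\gamma\ge0$ bound the orders of the poles of $M_j(k)^{-1}$ at $0$. The trace norms of $t_j(k,w)$ are $O(k^{-\gamma})$. Since $\|X\|_{HS}^2\le\|X\|\,\|X\|_{\mathrm{tr}}$, the last difference has Hilbert--Schmidt norm $O(k^{\ell-\gamma})$.

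Define a function on $\Sp\times\Sp\times\Sp$ by
\[
 \mathcal B_j(k,w)=t_j(k,w;\theta_1,\theta_2)\,t_j(k,w;\theta_2,\theta_3)\,t_j(k,w;\theta_3,\theta_1).
\]
It does not change when $t_j$ is replaced by $ut_j\bar u$. The $L^1$ norm of such a cyclic product of three kernels is at most the product of their Hilbert--Schmidt norms. Thus
\[
 \|\mathcal B_1(k,w)-\mathcal B_2(k,w)\|_{L^1}\le C_wk^{\ell-3\gamma}
\]
along a sequence $k\to0$, for every large $\ell$. The difference is meromorphic in $k$ near $0$, so it vanishes identically. By analytic continuation, $\mathcal B_1=\mathcal B_2$ on $\cU\times\C$.

Let $\nu$ and $\eta$ be orthogonal unit vectors and $s_1,s_2,s_3\in\R$. Put
\[
 \theta_i=\cos(s_i/k)\,\eta+\sin(s_i/k)\,\nu .
\]
Then $k(\theta_i-\theta_{i'})\to(s_i-s_{i'})\nu$ as $k\to-\infty$. Taking $w=w_0(k)$ and using~\eqref{eq:Born}, we find that
\[
 \hat\rho_j(s\nu)\,\hat\rho_j(s'\nu)\,\hat\rho_j(-(s+s')\nu),\qquad s,s'\in\R,
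\]
is the same for $j=1$ and $j=2$. In particular $\hat\rho_1(0)=\hat\rho_2(0)>0$.

For small $s$, let $c(s)=\hat\rho_1(s\nu)/\hat\rho_2(s\nu)$. Then $c(0)=1$ and $c(s)c(s')c(-s-s')=1$. It follows that $c(s+s')=c(s)c(s')$, so $c(s)=e^{sc'(0)}$. Direct differentiation gives
\[
 c'(0)=-i\nu\cdot y,\qquad y=\hat\rho_1(0)^{-1}\int x\,(\rho_1-\rho_2)\,dx .
\]
The vector $y$ does not depend on $\nu$. Hence $\hat\rho_1(\xi)=e^{-i\xi\cdot y}\hat\rho_2(\xi)$ near $0$, and therefore everywhere. This means that $\rho_1=\rho_2(\cdot-y)$.
\end{proof}

\section{The two inverse problems}\label{sec:inverse}

The cross section is real analytic in the directions, and $\Sp$ is connected. In both problems we may therefore assume that $\Gamma=\Sp$.

\subsection{Determination from one incident direction}

The modulus on one line does not in general determine a meromorphic function, because zeros can be reflected across the line. We exclude this by expanding about the forward direction, where all zeros and poles are real. The next result holds for all densities and all $\alpha$.

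\begin{proposition}\label{prop:fixed}
If $\rho_1$ and $\rho_2$ have the same data~\eqref{eq:data1}, then~\eqref{eq:cross} holds for every $\theta\in\Sp$.
\end{proposition}

\begin{proof}
By analytic continuation, it suffices to consider large negative $k$. Let $\varepsilon$ be the sign of $\mu(k)$. For such $k$, the operators
\[
 T_j=\varepsilon\bigl(\mu(k)+r_jR(k)r_j\bigr)
\]
are positive and invertible. Let $\theta(s)$ be a great circle, parametrized by arc length, with $\theta(0)=\alpha$. Put $e_j(s)=r_je^{ik\theta(s)\cdot x}$ and $E_j=r_j\cE_k$. By~\eqref{eq:branches},
\[
 a_j(z,s):=\bigl\langle(T_j+zE_jE_j^*)^{-1}e_j(0),e_j(s)\bigr\rangle
 =\varepsilon\,t_j\bigl(k,w_0(k)+\varepsilon z;\theta(s),\alpha\bigr).
\]
Write $a_j(z,s)=\sum_{i\ge0}a_{j,i}(z)s^i$. The coefficients are meromorphic in $z$ and have only real poles.

\emph{Step 1: Estimates.} Let $S_j=T_j^{-1/2}E_jE_j^*T_j^{-1/2}\ge0$, and let $\nu_j$ be its spectral measure for the vector $T_j^{-1/2}e_j(0)$. Then
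\[
 a_{j,0}(z)=\int\frac{d\nu_j(\tau)}{1+z\tau},\qquad
 \int\tau\,d\nu_j(\tau)=\|E_j^*T_j^{-1}e_j(0)\|^2 .
\]
The last number is positive, because the continuous function $E_j^*T_j^{-1}e_j(0)$ takes the positive value $\langle T_j^{-1}e_j(0),e_j(0)\rangle$ at $\alpha$. Using $\|(1+zS_j)^{-1}\|\le|z|/|\im z|$ and taking the imaginary part of $a_{j,0}$, we get
\begin{equation}\label{eq:est1}
 |a_{j,i}(z)|\le C_i\frac{|z|}{|\im z|},\qquad
 |a_{j,0}(z)|\ge\frac{c\,|\im z|}{(1+|z|)^2},\qquad z\notin\R .
\end{equation}
For $z>0$ we have $0\le(T_j+zE_jE_j^*)^{-1}\le T_j^{-1}$. The Cauchy--Schwarz inequality for this non-negative operator, and the integral formula for $a_{j,0}$, give
\begin{equation}\label{eq:est2}
 |a_{j,i}(z)|^2\le C_i\,a_{j,0}(z),\qquad a_{j,0}(z)\ge\frac{c}{1+z},\qquad z>0 .
\end{equation}

\emph{Step 2: The quotient has polynomial coefficients.} Form the quotient of power series
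\[
 q(z,s)=\frac{a_1(z,s)}{a_2(z,s)}=\sum_{i\ge0}q_i(z)s^i,
\]
and let $q^*$ be the series with coefficients $\overline{q_i(\bar z)}$. Put $\eta=\varepsilon\im h(k)\ne0$. By~\eqref{eq:line}, we have $|a_1(z,s)|=|a_2(z,s)|$ for $\im z=\eta$ and real $s$. Consequently
\begin{equation}\label{eq:reflect}
 q(z,s)\,q^*(z-2i\eta,s)=1
\end{equation}
as a power series in $s$ with meromorphic coefficients.

By~\eqref{eq:est1}, the coefficients of $q$, $1/q$, $q^*$ and $1/q^*$ are holomorphic and polynomially bounded on $H=\{|\im z|\ge|\eta|\}$. For every $z\in\C$, either $z$ or $z-2i\eta$ belongs to $H$. So~\eqref{eq:reflect} shows that the coefficients of $q$ and $1/q$ are entire and polynomially bounded. They are therefore polynomials. In particular, $q_0$ is a non-zero constant.

\emph{Step 3: The coefficients are constant.} Suppose that $q_0,\dots,q_{i-1}$ are constant. We have $a_{1,0}=q_0a_{2,0}$ and
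\[
 q_i\,a_{2,0}=a_{1,i}-\sum_{i'<i}q_{i'}\,a_{2,i-i'} .
\]
By~\eqref{eq:est2}, for $z>0$,
\[
 |q_i(z)|\le C\,a_{2,0}(z)^{-1/2}\le C(1+z)^{1/2}.
\]
The polynomial $q_i$ is thus constant.

It follows that $a_1(z,s)a_2(z',s)-a_1(z',s)a_2(z,s)$ vanishes to infinite order at $s=0$. It is real analytic in $s$, so it vanishes identically. Every $\theta$ lies on a great circle through $\alpha$, and~\eqref{eq:cross} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $k=k_m$ be a small term of a sequence for which $\alpha$ is non-nodal. Then $M_1(k)$ and $M_2(k)$ are invertible. By Propositions~\ref{prop:cont} and~\ref{prop:fixed} and Lemma~\ref{lem:res}, there is a function $u$ on $\Sp$, with $|u|=1$, such that
\begin{equation}\label{eq:column}
 \Pi_{1,\kappa}(\theta,\alpha)=u(\theta)\,\Pi_{2,\kappa}(\theta,\alpha),\qquad\theta\in\Sp,\quad\kappa\ne0 .
\end{equation}
Let $\kappa\neq0$ be an eigenvalue of $K_1(k)$, with normalized eigenfunction $\phi$. By Lemma~\ref{lem:t}(iii) and the hypotheses, $\kappa$ is simple and $\phi(\alpha)\ne0$. The left side of~\eqref{eq:column} equals $\phi(\theta)\overline{\phi(\alpha)}$. So $u$ agrees almost everywhere with a quotient of analytic functions, and is measurable. Moreover, $\bar u\phi$ is a multiple of $\Pi_{2,\kappa}(\cdot,\alpha)$, which lies in $\ker(K_2(k)-\kappa)$. Thus~\eqref{eq:gauge} holds, and Proposition~\ref{prop:end} completes the proof.
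\end{proof}

\subsection{Determination from backscattering}

Backscattering data contain the pair $(\alpha,-\alpha)$ together with $(-\alpha,\alpha)$. They therefore give the modulus of $t$ on two lines.

\begin{proposition}\label{prop:back}
If $\rho_1$ and $\rho_2$ have the same data~\eqref{eq:data2}, then~\eqref{eq:cross} holds for every pair $(-\alpha,\alpha)$.
\end{proposition}

\begin{proof}
Fix $\alpha$. If one of the four functions $t_j(\cdot,\cdot\,;\mp\alpha,\pm\alpha)$ vanishes identically, then so do the others, by~\eqref{eq:conj} and~\eqref{eq:product}. In that case there is nothing to prove.

Otherwise, let $q$ and $\tilde q$ be the quotient $t_1/t_2$ at $(-\alpha,\alpha)$ and at $(\alpha,-\alpha)$. Applying~\eqref{eq:product} to both pairs gives
\[
 q(k,w+h)\,\tilde q(k,w-h)=1,\qquad \tilde q(k,w+h)\,q(k,w-h)=1 .
\]
Hence $q(k,w+4h(k))=q(k,w)$.

For all $w_1$ outside a discrete set, $q=k^pq_1$ near $(0,w_1)$, where $p$ is an integer and $q_1$ is holomorphic. Suppose that $\partial_wq_1\not\equiv0$. Write $\partial_wq_1=k^{p'}v$, with $v$ holomorphic and $v(0,\cdot)\not\equiv0$. The periodicity gives
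\[
 \int_0^1v\bigl(k,w+4s\,h(k)\bigr)\,ds=0
\]
for small $k\ne0$ and $w$ near $w_1$. Since $h(0)=0$, letting $k\to0$ gives $v(0,w)=0$, a contradiction. So $q$ is independent of $w$ on an open set, and~\eqref{eq:cross} follows by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Let $\ell$ be large. Take $k=k_m$ so small that Proposition~\ref{prop:count} applies to both densities. By Propositions~\ref{prop:cont} and~\ref{prop:back} and Lemma~\ref{lem:res}, there is a function $v$ on $\Sp$, with $|v|=1$, such that
\begin{equation}\label{eq:anti}
 \Pi_{1,\kappa}(\theta,-\theta)=v(\theta)\,\Pi_{2,\kappa}(\theta,-\theta),\qquad\theta\in\Sp,\quad\kappa\neq0 .
\end{equation}

Let $\kappa_1,\dots,\kappa_{N_\ell}$ be the eigenvalues of $K_1(k)$ with $|\kappa_i|>k^{2\ell+1}$. They are distinct. Since $K_1(k)$ commutes with $J$, we can choose normalized eigenfunctions with $J\phi_i=\phi_i$. Then
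\[
 \Pi_{1,\kappa_i}(\theta,-\theta)=\phi_i(\theta)^2\not\equiv0 .
\]
By~\eqref{eq:anti}, each $\kappa_i$ is an eigenvalue of $K_2(k)$. That operator has only $N_\ell$ eigenvalues in this range, counted with multiplicity. So each $\kappa_i$ is simple for $K_2(k)$ as well.

Choose normalized eigenfunctions $\psi_i=J\psi_i$ of $K_2(k)$. Equation~\eqref{eq:anti} becomes $\phi_i^2=v\,\psi_i^2$. Therefore
\[
 |\phi_1|=|\psi_1|,\qquad(\phi_i\psi_1-\psi_i\phi_1)(\phi_i\psi_1+\psi_i\phi_1)=0 .
\]
The two factors are real analytic on the connected manifold $\Sp$, so one of them vanishes identically. The function $u=\phi_1/\psi_1$ is unimodular almost everywhere, and $\bar u\phi_i=\pm\psi_i$ for all $i$. Thus~\eqref{eq:gauge} holds, and we apply Proposition~\ref{prop:end}.
\end{proof}

\begin{remark}\label{rem:phase}
In either theorem, suppose that the amplitudes agree on the data set. We know that $\rho_2=\rho_1(\cdot-y)$ for some $y$. If $y\ne0$, then $e^{ik(\alpha-\theta)\cdot y}\neq1$ on a dense part of the data set, so the amplitude of $\rho_1$ vanishes on the data set. The proof of Proposition~\ref{prop:cont}, with $t_2$ replaced by $0$, then gives $t_1\equiv0$ for all measured pairs of directions. This contradicts the non-zero residues found above. Hence $\rho_1=\rho_2$.
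\end{remark}

\section{Genericity of simple densities}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix a ball $B$ and a sequence of positive numbers $k_m\in\cU$ tending to $0$. We may take $L=1$ here, since Lemma~\ref{lem:t} holds for any $L$.

Let $\mathcal W_{m,N}$ be the set of densities supported in $\overline B$ for which $M(k_m)$ is invertible and all eigenvalues of $K(k_m)$ with $|\kappa|\ge1/N$ are simple. This set is open for the supremum norm. By Lemma~\ref{lem:t}(iii), a density that belongs to every $\mathcal W_{m,N}$ is simple.

We claim that for every density $\rho$ supported in $\overline B$ there are arbitrarily small $\chi\in C^\infty(\overline B;\R)$ with $e^\chi\rho\in\mathcal W_{m,N}$. Suppress $k=k_m$ from the notation. The operator $K$ of the density $e^{s\chi}\rho$ is
\begin{equation}\label{eq:Ks}
 K_s=E^*\bigl(\mu e^{-s\chi}+rQr\bigr)^{-1}E,
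\end{equation}
where $E$ and $r$ are those of $\rho$. Since $rQr$ is compact and $\mu\ne0$, we can first make $M$ invertible by taking $s\chi$ to be a small constant.

Now assume that $M$ is invertible and that $\kappa\neq0$ is a multiple eigenvalue of $K$. Take orthonormal eigenfunctions $\phi_1,\phi_2$, and put $v_i=M^{-1}E\phi_i$. By~\eqref{eq:Ks},
\[
 \bigl\langle\partial_sK_s|_{s=0}\,\phi_i,\phi_j\bigr\rangle=\mu\int_B\chi\,v_i\bar v_j\,dx .
\]
If this matrix were scalar for every $\chi$, we would have $v_1\bar v_2=0$ and $|v_1|=|v_2|$ almost everywhere. Then $v_1=0$, and $\kappa\phi_1=E^*v_1=0$, which is false. By first-order perturbation theory~\cite[Chapters II and VII]{Ka}, some $\chi$ therefore splits $\kappa$ for all small $s\ne0$.

Choose $0<\tau<1/N$ such that $\pm\tau$ are not eigenvalues. Small perturbations preserve the total multiplicity of the eigenvalues with $|\kappa|>\tau$, and each splitting increases the number of distinct ones. Finitely many splittings prove the claim.

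The smooth densities supported in $\overline B$ form a Baire space, in which each $\mathcal W_{m,N}$ is open and dense by the claim. This proves (i).

For (ii), fix $\rho$. For each non-zero rational $s$, the set of $\chi\in C^\infty(\overline B;\R)$ with $e^{s\chi}\rho\in\mathcal W_{m,N}$ is open and dense. By Baire's theorem, one $\chi$ works for all such $s$ and all $m,N$. For this $\chi$ and each $m$, the family~\eqref{eq:Ks} is self-adjoint and analytic in $s\in\R$ outside a discrete set. By Rellich's theorem~\cite[Chapter VII]{Ka}, its eigenvalues with $|\kappa|\ge1/N$ are locally given by finitely many non-vanishing analytic functions. No two of these functions coincide identically, because the non-zero eigenvalues are simple at non-zero rational $s$. So $e^{s\chi}\rho\notin\mathcal W_{m,N}$ for only countably many $s$. Taking the union over $m$ and $N$ proves (ii).
\end{proof}

\appendix
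\section{Auxiliary results}\label{sec:app}

We prove Proposition~\ref{prop:count}. The operator $M(0)$ may be indefinite, and it need not be invertible. The first lemma controls the resulting degeneracy. Put
\[
 \mathcal G_\ell=\{rY: Y\text{ is a harmonic polynomial of degree at most }\ell\}\subset L^2(B),
\]
and
\[
 \mathcal N_\ell=\{v\in\mathcal G_\ell^\perp:M(0)v\in\mathcal G_\ell\}.
\]

\begin{lemma}\label{lem:null}
There is $\ell_0$ such that $\mathcal N_\ell=\mathcal N_{\ell_0}$ for all $\ell\ge\ell_0$. Moreover, $\langle M'(0)v,v\rangle>0$ for every non-zero $v\in\mathcal N_{\ell_0}$.
\end{lemma}

\begin{proof}
Consider the form $b(v,v)=-\mu(0)\langle M(0)v,v\rangle$. Its operator is a negative scalar plus a compact operator, and $\mathcal N_\ell$ is the null space of its restriction to $\mathcal G_\ell^\perp$. That restriction has finitely many positive eigenvalues and finitely many non-negative ones. By the min-max principle, both numbers are non-increasing in $\ell$. They are therefore constant for $\ell\ge\ell_0$, and so is their difference $\dim\mathcal N_\ell$.

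Let $\ell\ge\ell_0$, and let $\mathcal L\subset\mathcal G_\ell^\perp$ be a subspace of maximal dimension on which $b\ge0$. Then $\mathcal L$ also has maximal dimension among such subspaces of $\mathcal G_{\ell_0}^\perp$. Since $b\geq0$ on $\mathcal L+\mathcal N_{\ell_0}$, we get $\mathcal N_{\ell_0}\subset\mathcal L\subset\mathcal G_\ell^\perp$. Hence $\mathcal N_{\ell_0}\subset\mathcal N_\ell$, and equality follows from the dimensions.

Let $0\ne v\in\mathcal N_{\ell_0}$ and $f=rv$. If $f=0$, then $\mu(0)v=M(0)v\in\mathcal G_{\ell_0}$, which contradicts $v\perp\mathcal G_{\ell_0}$. So $f\neq0$. Also $\int f=0$, which gives $\|\cE_k^*f\|=O(k)$. By~\eqref{eq:branches}, as $k\uparrow0$,
\[
 \langle Q(k)f,f\rangle=(2\pi)^{-n}\int\frac{|\hat f(\xi)|^2}{|\xi|-k}\,d\xi+o(k).
\]
Differentiating from the left at $0$, we obtain
\[
 \langle M'(0)v,v\rangle=\mu'(0)\|v\|^2+(2\pi)^{-n}\int\frac{|\hat f(\xi)|^2}{|\xi|^2}\,d\xi>0 .\qedhere
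\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

Fix $\ell>\ell_0$. Let $p_i$ be the orthogonal projection onto the spherical harmonics of degree $i$, and let $p=p_0+\dots+p_\ell$. For small $k>0$, put $w=k^{-2\ell-1}$. We shall show that
\begin{equation}\label{eq:limit}
 wK(k)\bigl(1+wK(k)\bigr)^{-1}=w\,t(k,w)=p+O(k)
\end{equation}
in operator norm. This implies the proposition. Indeed, the self-adjoint operator on the left then has exactly $N_\ell$ eigenvalues larger than $1/2$, and $w\kappa/(1+w\kappa)>1/2$ is equivalent to $|w\kappa|>1$.

\emph{Step 1: The Grushin problem.} For a homogeneous harmonic polynomial $Y$ of degree $i$, the Funk--Hecke formula gives
\[
 \cE_kY(x)=k^i\,Y(x)\,\beta_i(k^2|x|^2),
\]
where $\beta_i$ is entire and $\beta_i(0)\ne0$. On $\mathcal P_\ell$ define
\[
 D=\sum_{i\le\ell}k^ip_i,\qquad\Lambda=\sum_{i\le\ell}k^{2\ell+1-2i}p_i,\qquad U_k=E_kD^{-1},
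\]
and on $L^2(\Sp)$ define $W_k=k^{-\ell-1}E_k(1-p)$. Both $U_k$ and $W_k$ extend to entire functions of $k$, and $U_k=U_0+O(k^2)$. The range of $W_0$ lies in $\mathcal G_{\ell+1}$. The map $U_0$ is injective, because a non-zero polynomial cannot vanish on a set of positive measure. It maps $\mathcal P_i$ onto $\mathcal G_i$ for $i\le\ell$. With this notation,
\[
 E_k=U_kDp+k^{\ell+1}W_k,\qquad wE_kE_k^*=U_k\Lambda^{-1}U_k^*+kW_kW_k^* .
\]
Hence $M(k)+wE_kE_k^*$ is the Schur complement of $-\Lambda$ in
\[
 \mathcal M(k)=\begin{pmatrix}M(k)+kW_kW_k^*&U_k\\U_k^*&-\Lambda\end{pmatrix}
 \qquad\text{on }L^2(B)\oplus\mathcal P_\ell .
\]
We have $\mathcal M(k)=\mathcal M_0+k\mathcal M_1+O(k^2)$, where
\[
 \mathcal M_0=\begin{pmatrix}M(0)&U_0\\U_0^*&0\end{pmatrix},\qquad
 \mathcal M_1=\begin{pmatrix}M'(0)+W_0W_0^*&0\\0&-p_\ell\end{pmatrix}.
\]

\emph{Step 2: Its inverse.} The operator $\mathcal M_0$ is self-adjoint and Fredholm. Its kernel consists of the pairs $(v,c)$ with $v\in\mathcal N_\ell$ and $U_0c=-M(0)v$. By Lemma~\ref{lem:null}, such a pair has $v\perp\mathcal G_{\ell+1}$ and $c\in\mathcal P_{\ell_0}$. Therefore
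\begin{equation}\label{eq:orth}
 W_0^*v=0,\qquad p_\ell c=0 .
\end{equation}
On this kernel the form of $\mathcal M_1$ equals $\langle M'(0)v,v\rangle$, which is positive definite. Let $\pi_0$ be the orthogonal projection onto the kernel. Inverting in blocks with respect to $\pi_0$ shows that $\mathcal M(k)$ is invertible for small $k>0$, with
\begin{equation}\label{eq:inverse}
 \mathcal M(k)^{-1}=k^{-1}(\pi_0\mathcal M_1\pi_0)^{-1}\pi_0+O(1).
\end{equation}
In particular, $M(k)+wE_kE_k^*$ is invertible.

\emph{Step 3: The limit.} For $f\in L^2(\Sp)$ with $\|f\|=1$, solve
\[
 \mathcal M(k)\begin{pmatrix}y\\c\end{pmatrix}
 =\begin{pmatrix}k^{\ell+1}W_kf\\\Lambda Dpf\end{pmatrix}
 =k^{\ell+1}\begin{pmatrix}W_0f\\p_\ell f\end{pmatrix}+O(k^{\ell+2}).
\]
By~\eqref{eq:orth}, the leading term on the right is annihilated by $\pi_0$. So~\eqref{eq:inverse} gives $(y,c)=O(k^{\ell+1})$.

The second row reads $\Lambda^{-1}U_k^*y=c+Dpf$. Substituting this into the first row gives $(M(k)+wE_kE_k^*)y=E_kf$. Since $wD\Lambda=D^{-1}$, we conclude that
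\begin{align*}
 w\,t(k,w)f=wE_k^*y&=wDU_k^*y+k^{-\ell}W_k^*y\\
 &=pf+D^{-1}c+k^{-\ell}W_k^*y=pf+O(k).
\end{align*}
This proves~\eqref{eq:limit}. \qed

\end{document}
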